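\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mrg}{\operatorname{merge}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Matrix Schubert varieties with squarefree universal Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every initial ideal of the Schubert determinantal ideal $I_w$ is radical, or equivalently that the fine Schubert polynomial of $w$ has no coefficient larger than $1$, if and only if $w$ avoids $32$ explicit patterns. This solves a problem of Huang and Larson. For every such permutation we construct a universal Gr\"obner basis for $I_w$ and compute the fine Schubert polynomial. Huang and Larson did this when the Schubert polynomials of $w$ and $w^{-1}$ are both zero-one, and we show that their relations suffice in no other case.
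\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $w\in S_n$, and let $A=(a_{ij})$ be the generic $n\times n$ matrix over an algebraically closed field $K$. Invertible lower triangular matrices act on $\mathbb{A}^{n^2}$ from the left, and invertible upper triangular matrices act from the right. The orbit closure of the permutation matrix of $w$ is the matrix Schubert variety $X_w$. It has codimension $\ell(w)$, and its ideal $I_w$ is generated by minors of $A$ \cite{Ful92}.

Knutson and Miller showed that the antidiagonal initial ideals of $I_w$ are radical \cite{KM05}. For other term orders this can fail. We find all $w$ for which it never fails, and for each of them we write down a \emph{universal} Gr\"obner basis, one that serves for all term orders at once.

The classical examples of such bases are the maximal minors \cite{BZ93,SZ93}, also after some entries are replaced by zero \cite{Boo12}, and the cycle binomials in the ideal of $2\times2$ minors \cite{Stu96}. The closest earlier work is that of Huang and Larson \cite{HL}, whose main theorem we extend.

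\subsection{Zero-one fine Schubert polynomials}

For $S\subset[n]^2$ of size $\ell(w)$, let $d_S$ be the degree of the projection $X_w\to\mathbb{A}^{S^c}$, with $d_S=0$ if it is not dominant. The \textbf{fine Schubert polynomial} of \cite{HL} is $\FF_w(z)=\sum_S d_Sz^S$. It is the multidegree of the closure of $X_w$ in $(\mathbb{P}^1)^{n^2}$. A polynomial is \textbf{zero-one} if its coefficients lie in $\{0,1\}$, and \textbf{squarefree-supported} if it has degree at most one in each variable. Its \textbf{spread} $\spr(f)$ is the set of variables that it involves.

Building on \cite{Bri03,CDG22}, Huang and Larson show that $I_w$ has a squarefree-supported universal Gr\"obner basis exactly when $\FF_w$ is zero-one. They prove that this holds if one of the Schubert polynomials $\Sch_w,\Sch_{w^{-1}}$ is zero-one, observe that there are further examples, and ask for a classification \cite[Remarks 2.15 and 3.19]{HL}.

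To state the answer, order the cells of $[n]^2$ coordinatewise, so that $x\le y$ means that $x$ is weakly northwest of $y$. The cells $(i,w(i))$ are the \textbf{dots}, and the \textbf{rank} $r(x)$ is the number of dots $\le x$. The Rothe diagram is
\[D(w)=\{(i,j):w(i)>j,\ w^{-1}(j)>i\},\]
and $\dom(w)\subset D(w)$ is the set of cells of rank $0$. We reserve the word \textbf{box} for cells of $D(w)$ of positive rank. A box is \textbf{low} if it has rank $1$, and \textbf{high} otherwise. We call $w$ \textbf{thin} if it satisfies two conditions.
\begin{enumerate}
\item[(T1)] If $(i,j)$ is a high box and $(i_0,j_0)$ is a box with $i_0<i$ and $j_0<j$, then exactly one of $(i_0,j)$ and $(i,j_0)$ is a low box.
\item[(T2)] If a box $(i,j)$ has a high box further east in its row and a high box further south in its column, then it is low, and there is no box $(i_0,j_0)$ with $i_0<i$ and $j_0<j$.
\end{enumerate}
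Let $\cQ$ be the union of the following five sets of patterns:
\begin{align*}
\cQ_1&=\{12543,\ 21543,\ 125634,\ 215634\},\\
\cQ_2&=\{13254,\ 125364,\ 215364,\ 315264,\ 124635,\ 214635,\ 241635\},\\
\cQ_3&=\{153624,\ 153642,\ 163524,\ 163542\},\\
\cQ_4&=\{4261735\},\\
\cQ_5&=\left\{\begin{array}{llll}
146253,&1576243,&1465273,&1572436,\\
4167253,&51786243,&41675283,&51782436,\\
2571634,&26871534,&25761834,&26815347,\\
52781634,&628971534,&527861934,&628915347
\end{array}\right\}.
\end{align*}

\begin{theorem}\label{thm:class}
For $w\in S_n$, the following are equivalent.
\begin{enumerate}
\item $I_w$ has a squarefree-supported universal Gr\"obner basis.
\item The initial ideal of $I_w$ is radical for every term order.
\item $\FF_w$ is zero-one.
\item $w$ avoids the $32$ patterns in $\cQ$.
\item $w$ is thin.
\end{enumerate}
\end{theorem}

The new part is the equivalence of the first three conditions with the last two.

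\begin{remark}
Proving a conjecture from \cite{HPW22}, Klein \cite{Kle23} showed that the CDG generators of $I_w$, recalled below, are a Gr\"obner basis for diagonal term orders precisely when $w$ avoids $13254$, $21543$, $214635$, $215364$, $215634$, $241635$, $315264$, and $4261735$. All eight belong to $\cQ$.
\end{remark}

\subsection{Universal Gr\"obner bases for thin permutations}

If $g,r,g',r'$ do not involve the variable $t$, put
\[\mrg_t(tg+r,\ tg'+r')=rg'-r'g.\]
The CDG generators of $I_w$ are the variables in $\dom(w)$ together with Fulton's minors, in which those variables are set to zero. Huang and Larson build a set $\cR_w$ from these generators by repeatedly merging two relations whose spreads have just one cell, one row, and one column in common. Their main theorem \cite[Theorem 1.8]{HL} says that $\cR_w$ is a universal Gr\"obner basis, and determines $\FF_w$, when $\Sch_w$ and $\Sch_{w^{-1}}$ are \emph{both} zero-one.

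In Section~\ref{sec:relations} we cut the diagram of a thin permutation into a string of \emph{blocks}. Neighboring blocks communicate through at most one ratio $t$ of two matrix entries. The relations of a block are binomials indexed by cycles, and determinants in which some entries are monomials indexed by trees. Merging them along the ratios gives a set $\cG_w$. We also define \emph{free} subsets of $[n]^2$, by a forest condition and a marriage condition in each block.

\begin{theorem}\label{thm:main}
Let $w$ be thin. Then $\cG_w$ is a squarefree-supported universal Gr\"obner basis for $I_w$. A set of matrix entries is algebraically independent on $X_w$ if and only if it is free, and
\[\FF_w(z)=\sum_{|S|=\ell(w),\ S^c\text{ free}}z^S .\]
In particular, $\FF_w$ does not depend on the characteristic of $K$.
\end{theorem}

By Theorem~\ref{thm:class}, this covers every permutation which has a squarefree-supported universal Gr\"obner basis. We do not give universal Gr\"obner bases for the others. Free sets also supply the explicit description of independent sets that was missing even for the permutations treated in \cite{HL}; see \cite[Remark 2.18]{HL}.

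\begin{example}\label{ex:13524}
Up to an affine factor, $X_{13524}$ consists of the $3\times4$ matrices of rank at most $2$ whose first two columns are proportional. One element of $\cG_{13524}$ is
\[g=\det\begin{pmatrix}
a_{11}a_{22}&a_{13}&a_{14}\\
a_{21}a_{22}&a_{23}&a_{24}\\
a_{21}a_{32}&a_{33}&a_{34}
\end{pmatrix}.\]
It comes from the path $a_{11},a_{21},a_{22},a_{32}$, and it is quadratic in the second row of $A$.
\end{example}

New relations are needed for every permutation that \cite[Theorem 1.8]{HL} leaves out.

\begin{corollary}\label{cor:sharp}
The set $\cR_w$ is a universal Gr\"obner basis for $I_w$ if and only if $\Sch_w$ and $\Sch_{w^{-1}}$ are both zero-one.
\end{corollary}

We take from \cite{HL} the merge operation, the behavior of $\FF_w$ under pattern containment, and the criterion that reduces Theorem~\ref{thm:main} to a matrix completion problem. In place of their induction on permutations, we solve the completion problem by linear algebra in each block. The marriage condition that appears is the dragon marriage condition of Postnikov \cite{Pos09}. The gluing of blocks is an algebraic form of the $2$-sum of matroids; resultants are used in a related way for the rigidity matroid in \cite{MS23}.

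Section~\ref{sec:tools} collects facts about coordinate projections. Section~\ref{sec:patterns} proves that a permutation with zero-one fine Schubert polynomial is thin. Section~\ref{sec:relations} constructs $\cG_w$, and Section~\ref{sec:proof} completes the proofs.

\section{Fine multidegrees and coordinate projections}\label{sec:tools}

Varieties are irreducible. For a variety $X\subset\mathbb{A}^N$, a set of coordinates is \textbf{independent} if it is algebraically independent in $K(X)$. We call $X$ \textbf{zero-one} if the multidegree of its closure $\overline X\subset(\mathbb{P}^1)^N$ is zero-one. Equivalently, each maximal independent set generates the field $K(X)$. We need the following results, which hold in every characteristic \cite[Remark 1.10]{HL}.

\begin{theorem}[{\cite[Theorem 2.7, Propositions 2.14 and 1.11]{HL}}]\label{thm:HL}\leavevmode
\begin{enumerate}
\item[(a)] Let $\cG\subset I_X$ be a finite set of nonzero squarefree-supported polynomials. Suppose that every set of coordinates which contains the spread of no member of $\cG$ is independent. Then $\cG$ is a universal Gr\"obner basis for $I_X$, and $X$ is zero-one.
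\item[(b)] If every initial ideal of $I_X$ is radical, then $X$ is zero-one.
\item[(c)] If $X_w$ is zero-one and $w$ contains the pattern $v$, then $X_v$ is zero-one.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:inherit}
If $X$ is zero-one, then so is the closure of its image under a coordinate projection, and so is each irreducible component of each fiber of that projection.
\end{lemma}

\begin{proof}
Let $U$ be a set of coordinates. Choose a maximal independent $V\subset U$ and extend it to a maximal independent set $V'$. The field $K(X)=K(V')$ is purely transcendental over $K(V)$, while $K(U)$ is algebraic over $K(V)$. Hence $K(U)=K(V)$, which is the first claim.

For the second, it is enough to intersect with one hyperplane $H=\{a_i=\kappa\}$ not containing $X$. The class $[\overline X]\cdot[\overline H]$ has coefficients $0$ and $1$. It is a positive integer combination of the classes of the components of $\overline X\cap\overline H$, and each of those has nonnegative coefficients.
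\end{proof}

Write $A_{\le x}$ for the part of a matrix weakly northwest of $x$. By \cite{Ful92},
\begin{equation}\label{eq:fulton}
X_w=\{A:\rk A_{\le x}\le r(x)\text{ for all }x\in D(w)\}.
\end{equation}
A \textbf{window} for $w$ is an order ideal $\Lambda$ of a product $I\times J\subset[n]^2$ which contains every dot that is northwest of one of its cells. Lower triangular matrices indexed by $I$ and upper triangular matrices indexed by $J$ act on $\mathbb{A}^\Lambda$. Let $X_\Lambda$ be the closure of the image of $X_w$ in $\mathbb{A}^\Lambda$.

\begin{lemma}\label{lem:window}
If $\Lambda$ is a window, then $X_\Lambda$ is the set of fillings $M$ of $\Lambda$ with $\rk M_{\le x}\le r(x)$ for all $x\in\Lambda\cap D(w)$. The orbit of the filling with $1$ at the dots and $0$ elsewhere is dense in $X_\Lambda$.
\end{lemma}

\begin{proof}
Let $Y$ be the rank locus and $O$ the orbit. Clearly $O\subset X_\Lambda\subset Y$. Renumber $I$ and $J$ as initial intervals. In a large symmetric group, choose $v$ of minimal length whose dots in $\Lambda$ are the given ones. If $(i,j)\in D(v)\setminus\Lambda$, then swapping the values in positions $i$ and $v^{-1}(j)$ shortens $v$ and changes no cell of $\Lambda$. Thus $D(v)\subset\Lambda$. Since $\Lambda$ is a window, $D(v)$ is $\Lambda\cap D(w)$, with the same ranks. By \eqref{eq:fulton}, $Y$ is the image of $X_v$, so $O$ is dense in $Y$.
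\end{proof}

\section{Description of $w$ when $\FF_w$ is zero-one}\label{sec:patterns}

\subsection{Rothe diagrams}

The following case analysis is of the kind carried out in \cite[Section 3]{Kle23} and \cite[Section 4]{HL}. Each $\cQ_k$ is closed under inversion, so we may transpose any configuration.

\begin{proposition}\label{prop:thin}
If $w$ avoids $\cQ$, then $w$ is thin.
\end{proposition}

\begin{proof}
\emph{Step 1: the box in \textup{(T2)} is low.} Suppose that $(i,j)$ is a high box and that $(i,j')$ and $(i',j)$ are boxes with $j'>j$ and $i'>i$. If $w(i')<w(i)$, the dots of rows $i,i'$ and column $j$ form $321$. If $w^{-1}(j')<w^{-1}(j)$, the dots of row $i$ and columns $j,j'$ do. Otherwise the dots of rows $i,i'$ and columns $j,j'$ form $3412$. Adding two dots northwest of $(i,j)$ gives a pattern in $\cQ_1$.

\smallskip
\emph{Step 2: \textup{(T1)} holds.} Suppose that it fails for $(i_0,j_0)$ and $(i,j)$. Let $c$ be a dot northwest of $(i_0,j_0)$, and let $P$ consist of $c$ and the dots of rows $i_0,i$ and columns $j_0,j$. Note that
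\begin{equation}\label{eq:incr}
\text{if $(i_0,j)$ is a high box, then } w(i_0)<w(i).
\end{equation}
Otherwise the dots of rows $i_0,i$ and column $j$, with two dots northwest of $(i_0,j)$, form $12543$ or $21543$. Up to transposition, there are four cases for the corners $(i_0,j)$ and $(i,j_0)$.

\underline{Case 1}: both are low boxes. Since $r(i,j)\ge2$, there is a dot strictly between rows $i_0,i$ and strictly between columns $j_0,j$. With $P$ it forms a pattern in $\cQ_3$.

\underline{Case 2}: neither is a box. Then $w(i_0)<j$ and $w^{-1}(j_0)<i$, and $P$ forms $13254$.

\underline{Case 3}: $(i_0,j)$ is a high box and $(i,j_0)$ is not a box. Add to $P$ a second dot northwest of $(i_0,j)$. By \eqref{eq:incr} we get a pattern $xy5z64$ with $\{x,y,z\}=\{1,2,3\}$ and $z\ne1$. It lies in $\cQ_2$ unless it is $135264$, which contains $13254$.

\underline{Case 4}: both are high boxes. By Step 1, $(i_0,j_0)$ is low. So there is a dot $b$ north of row $i_0$ and between columns $j_0,j$, and a dot $b'$ west of column $j_0$ and between rows $i_0,i$. If the column $j_1$ of $b'$ is east of $c$, then $(i_0,j_1)$ is a box and $(i,j_1)$ is not, and Case 3 applies. Hence $b'$ is west of $c$, and likewise $b$ is north of $c$. By \eqref{eq:incr} and its transpose, $P\cup\{b,b'\}$ forms $4261735$.

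\smallskip
\emph{Step 3: the rest of \textup{(T2)} holds.} Suppose that it fails at a low box $(i,j)$, and let $c=(p,q)$ be the dot northwest of this box. Then $i\ge p+2$ and $j\ge q+2$. Let $(i,j')$ and $(i',j)$ be high boxes with $j'$ and $i'$ maximal.

We select dots in the east as follows. If some dot $b$ in rows $p+1,\dots,i-1$ is west of column $j'$, select $b$ and the dot of row $i$, and call the east side \emph{inner}. Otherwise call it \emph{outer}. In that case there is a dot $b$ north of $c$ and west of column $j'$, and we select $b$ and the dots of rows $i-1,i$. By \eqref{eq:incr}, $j'<w(i-1)<w(i)$. In both cases $b$ is between columns $j$ and $j'$. Select $b'$ and one or two more dots in the south by the transposed rule, and select $c$. The four rows of the array $\cQ_5$ will correspond to the (east, south) types
\[\text{(inner, inner),\quad (outer, inner),\quad (inner, outer),\quad (outer, outer).}\]

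Let $e$ be the dot of column $j'$ and $e'$ the dot of row $i'$. Both are strictly southeast of $(i,j)$. Suppose that the column of $e'$ lies between that of $b$ and $w(i)$. Then $(i,w(i'))$ is a high box, so $w(i')\le j'$. The selected dots and $e'$ form a pattern in the first column of $\cQ_5$. The same holds with $e$ if its row lies between that of $b'$ and $w^{-1}(j)$.

Otherwise $e'$ is west of $b$ or east of column $w(i)$, and $e$ is north of $b'$ or south of row $w^{-1}(j)$. If the positions of $(e,e')$ are (south, east), then $(i',j')$ is a high box, and together with $(i,j)$ it violates (T1). In the positions (north, west), (north, east), and (south, west), the selected dots and $e,e'$ form a pattern in the second, third, and fourth column of $\cQ_5$, respectively.
\end{proof}

\subsection{Five curves}

\begin{proposition}\label{prop:curves}
If $v\in\cQ$, then $X_v$ is not zero-one.
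\end{proposition}

\begin{proof}
We give a window $\Lambda$ for $v$ and a filling $A(t)$ of $\Lambda$ by rational functions, one of which is $t$ and one of which has degree two. We check that the points of $X_\Lambda$ which agree with $A(t)$ in its constant entries are exactly the values of $A(t)$. They form a curve which is not zero-one, and Lemma~\ref{lem:inherit} then gives the result. Lemma~\ref{lem:window} supplies the equations of $X_\Lambda$. We write $\rho_{ij}$ for the rank of the northwest $i\times j$ submatrix.

For $\cQ_1,\dots,\cQ_4$, the windows are the northwest shapes of the following arrays:
\begin{gather*}
A_1=\begin{pmatrix}0&t&1&1\\t^{-1}&1&1&0\\1&0&t-1&-1\\1&1&t+t^{-1}-1&\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&0&1&-t^{-1}\\t^{-1}&1&1&0\\1&t&0&1\\1&0&t-t^2&0\\0&1&0&1\end{pmatrix},\\
A_3=\begin{pmatrix}1&t^{-1}&1&t^{-1}\\t&1&t&1\\1&t^{-1}&0&1\\t&1&1&t+t^{-1}-1\end{pmatrix},\qquad
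A_4=\begin{pmatrix}0&0&0&1&-t\\0&t&1&1&0\\0&1&t^{-1}&0&1\\1&1&0&1&0\\-t&0&1&0&t-t^2\end{pmatrix}.
\end{gather*}
\begin{itemize}
\item For $\cQ_1$ use $A_1$. The conditions are $\rho_{34},\rho_{43}\le2$ and possibly $a_{11}=0$. The minor on rows $1,2,3$ and columns $1,2,4$ gives $a_{12}a_{21}=1$.
\item For $125364$, $215364$, and $315264$ use $A_2$, and transpose for their inverses. The conditions are $\rho_{34}\le2$, $\rho_{54}\le3$, and a subset of $a_{11}=0$, $a_{12}=0$, $\rho_{32}\le1$. The leading $3\times3$ minor gives $a_{21}a_{32}=1$. For $13254$ delete the top row of $A_2$. The conditions become $\rho_{22}\le1$ and $\rho_{44}\le3$, and the first relates the same two entries.
\item For $\cQ_3$ use $A_3$. The conditions are $\rho_{24},\rho_{42}\le1$ and $\rho_{44}\le2$. They give $a_{12}a_{21}=1$.
\item For $\cQ_4$ use $A_4$. The conditions are $\rho_{13}=\rho_{31}=0$, $\rho_{33}\le1$, $\rho_{35},\rho_{53}\le2$, and $\rho_{55}\le3$. They give $a_{22}a_{33}=1$.
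\end{itemize}
Each array satisfies its conditions. Conversely, once the two reciprocal entries are named $t$ and $t^{-1}$, each remaining nonconstant entry, taken row by row, is forced by a vanishing minor in which its cofactor is nonzero.

For $v\in\cQ_5$, use the notation of Step 3 above. For the first column of $\cQ_5$ we have $e=e'=(i',j')$. Let $\Lambda$ consist of the cells that are $\le(i,j')$ or $\le(i',j)$, omitting the row of $e$ and the column of $e'$ if $e\ne e'$. This is a window with dots $b,c,b'$. With $s=1+t$, put
\[A_5=\left(\begin{array}{c|ccccc}
0&0&0&0&-t&1\\\hline
0&1&1/t&1/s&1&0\\
0&t&1&t/s&0&1\\
0&s&s/t&1&1&1\\
1&1&0&-1/(st)&&\\
-t&0&1&1&&
\end{array}\right).\]
The top row is present only if the east side is outer, and the left column only if the south side is outer. The conditions say that the displayed zeros in this row and column vanish, that the part $\le(i,j)$ has rank at most $1$, and that the two maximal rectangles have rank at most $2$. The array satisfies them.

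Conversely, a $3\times3$ matrix of rank one with unit diagonal has the displayed form for some nonzero $t,s$. The condition in the east forces $s=1+t$, and the condition in the south then forces the entry $-1/(st)$. The two optional entries $-t$ are forced by the same conditions.
\end{proof}

\section{The relations in $\cG_w$}\label{sec:relations}

In this section $w$ is thin. We will often use that the coordinatewise minimum $x\wedge y$ of two cells of $D(w)$ lies in $D(w)$.

\subsection{Ladders and anchors}

Let $c=(p,q)$ be a dot which is northwest of a low box. The \textbf{ladder} with corner $c$ is
\[L=\{x: c\le x\le y\text{ for some low box }y\}.\]
Its cells have rank $1$, and those outside row $p$ and column $q$ are low boxes. Every low box lies in a ladder. Two cells of rank $1$ in the same row or column have the same dot to their northwest, so distinct ladders share no row or column. A general $A\in X_w$ satisfies
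\begin{equation}\label{eq:uv}
a_{ij}=u_iv_j\ \text{ on every ladder, for some nonzero }u_i,v_j.
\end{equation}

An \textbf{anchor} is a maximal element of the set of high boxes. We number the anchors $h_1,h_2,\dots$ from northeast to southwest and write $\square_h=\{x:x\le h\}$.

\begin{lemma}\label{lem:structure}
Let $h=(i,j)$ be an anchor.
\begin{enumerate}
\item[(a)] Every high box in $\square_h$ lies in row $i$ or column $j$.
\item[(b)] If a ladder $L$ meets $\square_h$, then $L\cap\square_h$ is a rectangle whose southeast corner is a low box in column $j$ or in row $i$. We say that $L$ is \textbf{north} or \textbf{west} of $h$, respectively. At most one ladder is north of $h$, and at most one is west of $h$.
\item[(c)] Let $h'=(i',j')$ be an anchor with $i'>i$ and $\square_h\cap\square_{h'}\not\subset\dom(w)$. Then $h$ and $h'$ are consecutive, and $\square_h\cap\square_{h'}\subset\dom(w)\cup L$ for a ladder $L$ which is west of $h$, is north of $h'$, and meets the rectangle of no other anchor. The corner $(p,q)$ of $L$ satisfies $i=p+1$ or $j'=q+1$.
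\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from (T1).

For (b), if $y$ is a low box of $L$, then so is $y\wedge h$. Thus the maximal cells of $L\cap\square_h$ are low boxes. By (T1) they lie in row $i$ or column $j$. If there were one of each kind, their minimum would violate (T1). The last assertion holds because ladders share no row or column.

For (c), the cell $y=h\wedge h'=(i,j')$ is a box. By (T2) it is low, so it lies in a ladder $L$, which must be west of $h$ and north of $h'$. Condition (T2) also says that the box $(p+1,q+1)$ is not strictly northwest of $y$. If $L$ met the rectangles of three anchors, it would be both north and west of the middle one, which is impossible. Finally, the rectangle of an anchor between $h$ and $h'$ would contain $y$.
\end{proof}

For an anchor $h$, form a matrix $M_h$ from $A_{\le h}$ as follows. Put zeros in $\dom(w)$, and delete the rows and columns that become zero. If $L$ is north of $h$, delete all but the first of the rows of $L\cap\square_h$. If $L$ is west of $h$, delete all but the first of the columns of $L\cap\square_h$.

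This removes all low boxes of $\square_h$, but no dot and no high box. The cells of $M_h$ therefore form a window. What remains of a north ladder is the nonzero part of the first row of $M_h$, and what remains of a west ladder is the nonzero part of the first column. If both are present, the northwest entry of $M_h$ is zero. The nonzero entries of $M_h$ outside the ladders are called \textbf{ordinary}.

We say that $h$ has \textbf{row type} if all boxes of $M_h$ are in its last row. If not, $h$ has \textbf{column type} if they are all in its last column, and \textbf{hook type} otherwise. In hook type, let $x_0$ be the lowest box above $h$ in the last column. Write
\[M_h=\begin{pmatrix}0&B\\C&E\end{pmatrix},\]
where the last row of $B$ is that of $x_0$, and $B$ has no zero column. If $x\ne h$ is a box in the last row, then $x\wedge x_0\in\dom(w)$ by Lemma~\ref{lem:structure}(a), so $x$ lies in $C$. All entries of $E$ are ordinary. We denote its size by $\alpha\times\beta$.

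Let $M$ be a matrix of scalars with the shape of $M_h$ which vanishes on $\dom(w)$. It satisfies the \textbf{kernel condition} if there are a row vector $\lambda$ and a column vector $\nu$, with no zero coordinates, such that
\begin{equation}\label{eq:kernel}
\begin{cases}
\lambda M=0&\text{in row type},\\
M\nu=0&\text{in column type},\\
B\nu=0,\quad\lambda C=0,\quad\lambda E\nu=0&\text{in hook type}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:kernel}
For general $A\in X_w$, the matrix $M_h$ satisfies the kernel condition. Conversely, the kernel condition implies $\rk M_{\le x}\le r(x)$ for every high box $x\le h$. In hook type, $r(h)=\alpha+\beta-2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:window}, a general $M_h$ is $P\pi Q$, where $P$ and $Q$ are general lower and upper triangular matrices and $\pi$ is the matrix of dots. The last row and column of $\pi$ are zero. So the last row of $P^{-1}$ and the last column of $Q^{-1}$ are kernel vectors of $M_h$, and they have no zero coordinates. In hook type, write the first as $(\lambda',\lambda)$ and the second as $(\nu',\nu)$. Then $B\nu=0$, $\lambda C=0$, and $\lambda E\nu=-\lambda C\nu'=0$.

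For the converse, let $x$ be a box in the last row with no box of $M_h$ above it. Every other row of $M_{\le x}$ that is not contained in $\dom(w)$ contains a dot, since its last cell is not a box. Hence exactly $r(x)+1$ rows of $M_{\le x}$ are not contained in $\dom(w)$, and $\lambda$ gives a nontrivial relation among them. This argument and its transpose treat every box except $h$ in hook type.

In that case the transposed count gives $r(x_0)=\beta-1$. By the choice of $x_0$, each row of $(C\ E)$ but the last contains a dot. Thus $r(h)=\alpha+\beta-2$. Replace one of the last $\beta$ columns of $M$ by their combination with coefficients $\nu$. This column and the columns through $C$ vanish in the rows of $B$ and are killed by $\lambda$. They span a space of dimension at most $\alpha-1$, and only $\beta-1$ columns remain.
\end{proof}

\subsection{Blocks}

If $L$ is north of $h$, the \textbf{north graph} of $h$ has the rows and columns of $L$ as vertices, and an edge $a_{ij}$ from row $i$ to column $j$ for each $(i,j)\in L$. Its \textbf{terminals} are the columns of $L\cap\square_h$. The \textbf{west graph} is defined in the same way from a west ladder, with edges directed from columns to rows and with the rows of $L\cap\square_h$ as terminals. A missing ladder gives the empty graph.

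When a ladder with corner $(p,q)$ is west of $h_k$ and north of $h_{k+1}$, we modify these graphs using a new variable $t_k$, called a \textbf{link}. By Lemma~\ref{lem:structure}(c), one of the following applies.
\begin{itemize}
\item If $h_k$ is in row $p+1$, then $t_k$ stands for $a_{p+1,q}/a_{p,q}$. Replace the west graph of $h_k$ by a single edge $t_k$ from terminal $p$ to terminal $p+1$. Add to the north graph of $h_{k+1}$ an edge $t_k$ from row $p+1$ to row $p$.
\item Otherwise $h_{k+1}$ is in column $q+1$, and $t_k$ stands for $a_{p,q+1}/a_{p,q}$. Replace the north graph of $h_{k+1}$ by a single edge $t_k$ from terminal $q$ to terminal $q+1$. Add to the west graph of $h_k$ an edge $t_k$ from column $q+1$ to column $q$.
\end{itemize}
The \textbf{block} $\cE_k$ is the set of variables consisting of the edges of the two graphs of $h_k$ and the ordinary entries of $M_{h_k}$. A ladder that meets no $\square_h$ is a further block, which has a graph, directed from rows to columns, and no matrix. We list these blocks last. By Lemma~\ref{lem:structure}, each matrix entry lies in at most one block. The link $t_k$, if it is defined, lies in $\cE_k$ and $\cE_{k+1}$.

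A \textbf{potential} is a function $y$ with nonzero values on the vertices of the graphs of a block. It gives each edge the value $y_{\mathrm{target}}/y_{\mathrm{source}}$. Let $M(y)$ be obtained from $M_{h_k}$ by replacing each ladder entry with the potential of the corresponding terminal. A point of $\mathbb{A}^{\cE_k}$ is \textbf{admissible} if its edge values come from a potential $y$ such that $M(y)$, if present, satisfies the kernel condition. Let $Z_k$ be the closure of the set of admissible points.

\begin{lemma}\label{lem:assemble}\leavevmode
\begin{enumerate}
\item[(a)] A general $A\in X_w$ gives an admissible point of every block.
\item[(b)] Suppose that admissible points of all the blocks agree on the links. Then any matrix which has these entries and vanishes on $\dom(w)$ lies in $X_w$.
\item[(c)] Each $Z_k$ is irreducible, and its links are nonconstant on it.
\end{enumerate}
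\end{lemma}

\begin{proof}
For (a), use \eqref{eq:uv}. Take the potentials $1/u_i$ and $v_j$ in a north graph, and $u_i$ and $1/v_j$ in a west graph. These give the right value to every edge, including the links. The matrices $M(y)$ and $M_h$ differ by rescaling the first row and column, which preserves the kernel condition. Now apply Lemma~\ref{lem:kernel}.

For (b), each ladder lies in the graph of one block, so \eqref{eq:uv} holds. This gives the rank conditions at the low boxes, and it shows that each link equals the ratio it stands for. Hence $M_h$ is again a rescaling of $M(y)$. The rows and columns deleted from $A_{\le h}$ are zero or are multiples of the first remaining row or column. So Lemma~\ref{lem:kernel} gives the rank conditions at the high boxes, and \eqref{eq:fulton} applies.

For (c), fix $\lambda$ and $\nu$. Then \eqref{eq:kernel} consists of linear equations in the potentials and the ordinary entries, which involve disjoint nonempty sets of variables. The admissible points are therefore the image of an open subset of a vector bundle over a torus. The links are nonconstant by (a), because $X_w$ is stable under rescaling rows and columns.
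\end{proof}

\subsection{Relations and free sets}

For a vertex $v$ of a directed tree $T$, let $\mu_v$ be the product of the edges $e$ such that $v$ and the target of $e$ lie in the same component of $T\setminus e$. These are distinct squarefree monomials, and $\mu_{\mathrm{target}}/\mu_{\mathrm{source}}=e$ for every edge $e$. Thus the potentials that give prescribed nonzero values to the edges of $T$ are
\begin{equation}\label{eq:tree}
y_v=s_T\mu_v\quad(v\in T),\qquad s_T\ne0.
\end{equation}

Fix a block with anchor $h$. Let $F$ and $F'$ be forests in its north and west graphs, with isolated vertices counted as trees. We define a matrix $N(F,F')$ from $M_h$. If there is a north ladder, replace the first row by one row for each tree of $F$ that contains a terminal. This row has $\mu_v$ in the column of each terminal $v$ of that tree, and $0$ elsewhere. If there is a west ladder, replace the first column in the same way using $F'$. When a row or column is replaced by two or more, these are called \textbf{fragments}. In hook type we keep the names $B,C,E$ for the parts of $N(F,F')$.

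Choose a nonempty set of columns of a matrix, and discard the rows that vanish on all of them. If the result is square, its determinant is a \textbf{column minor}. \textbf{Row minors} are defined by transposing.

The set $\cG_k$ of \textbf{local relations} has two kinds of elements. First, each cycle in a graph of the block, traversed in either direction, contributes the product of its forward edges minus the product of its backward edges. Second, for all $F$ and $F'$ we take those of the following minors of $N(F,F')$ that are nonzero:
\begin{itemize}
\item in row type, the column minors that use no fragment column;
\item in column type, the row minors that use no fragment row;
\item in hook type, after discarding all fragments, the row minors of $B$, the column minors of $C$, and the minors of size $\alpha+\beta-1$ that contain $E$.
\end{itemize}
Each tree is confined to one row or one column. The nonzero terms in the expansion of any minor of $N(F,F')$ are therefore distinct squarefree monomials, up to sign. In particular, local relations are squarefree-supported, and a minor is nonzero as soon as one of its terms is.

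A \textbf{chain} is a sequence $f_j,f_{j+1},\dots,f_l$ with $j\le l$ and $f_k\in\cG_k$, such that $t_k$ occurs in both $f_k$ and $f_{k+1}$ for $j\le k<l$, and $t_{j-1}$ does not occur in $f_j$. It is \textbf{closed} if $t_l$ does not occur in $f_l$. An undefined link occurs nowhere. The \textbf{merge} of the chain is $g_l$, where
\[g_j=f_j,\qquad g_{k+1}=\mrg_{t_k}(g_k,f_{k+1}).\]
Distinct blocks share no matrix entry, so each $g_k$ is squarefree-supported. We define
\[\cG_w=\{a_x:x\in\dom(w)\}\cup\{\text{nonzero merges of closed chains}\}.\]

\begin{example}
For $w=46817253$, Huang and Larson found by computer that $\FF_w$ is zero-one, although neither $\Sch_w$ nor $\Sch_{w^{-1}}$ is. The anchors are $(3,7)$, $(5,5)$, $(7,3)$, and the links are $t_1=a_{15}/a_{14}$ and $t_2=a_{51}/a_{41}$. One closed chain is
\[f_1=\begin{vmatrix}t_1a_{14}&a_{16}&a_{17}\\t_1a_{24}&a_{26}&a_{27}\\a_{35}&a_{36}&a_{37}\end{vmatrix},\qquad
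f_2=\begin{vmatrix}0&1&t_1\\1&a_{44}&a_{45}\\t_2&a_{54}&a_{55}\end{vmatrix},\qquad
f_3=t_2a_{41}-a_{51}.\]
\end{example}

It remains to define free sets. A set of columns of a matrix is \textbf{slack} if, for every $m\ge1$, any $m$ of them together have nonzero entries in more than $m$ rows. Slack sets of rows are defined by transposing.

Let $U\subset\cE_k$, and suppose that its edges form forests $F$ and $F'$. A row or column of $N(F,F')$ is \textbf{known} if it is not a fragment and all its ordinary entries are in $U$. We call such a set $U$ \textbf{free} if the block has no matrix, or if the following holds:
\begin{itemize}
\item in row type, the known columns are slack;
\item in column type, the known rows are slack;
\item in hook type, the known rows of $B$ are slack and the known columns of $C$ are slack; moreover, if $U$ contains all of $E$, then $B$ has fewer than $\beta-1$ known rows or $C$ has fewer than $\alpha-1$ known columns.
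\end{itemize}
Finally, let $U\subset[n]^2$. Given an assignment of each link to one of its two blocks, let $U_k$ consist of $U\cap\cE_k$ and the links assigned to $\cE_k$. We call $U$ \textbf{free} if it is disjoint from $\dom(w)$ and there is an assignment for which every $U_k$ is free.

\section{Proofs of Theorems~\ref{thm:class} and \ref{thm:main}}\label{sec:proof}

We first solve the completion problem in one block and then glue the solutions. Until the end of the proof of Theorem~\ref{thm:main}, $w$ is thin. Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $K$.

\subsection{One block}

\begin{proposition}\label{prop:block}
The local relations $\cG_k$ vanish on $Z_k$. For $U\subset\cE_k$, the following are equivalent:
\begin{enumerate}
\item[(a)] $U$ is independent on $Z_k$;
\item[(b)] $U$ contains the spread of no member of $\cG_k$;
\item[(c)] $U$ is free.
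\end{enumerate}
\end{proposition}

\begin{proof}
Cycle binomials vanish on edge values that come from a potential. For a block without a matrix, the rest follows from \eqref{eq:tree}. Column type is the transpose of row type, so we consider row type and hook type.

Evaluate $N=N(F,F')$ at an admissible point. By \eqref{eq:tree}, the first row of $M(y)$ is a combination, with nonzero coefficients, of the rows that replace it, and similarly for the first column. In row type, some vector without zero coordinates therefore kills all columns of $N$ other than fragments, so their column minors vanish. In hook type, $N$ without its fragments is a rescaled submatrix of $M(y)$. The listed minors vanish by \eqref{eq:kernel} and because $\rk M(y)\le\alpha+\beta-2$. This proves the first assertion, and hence (a)$\Rightarrow$(b).

\smallskip
(b)$\Rightarrow$(c). The edges of $U$ form forests $F,F'$, since $U$ contains no cycle. Suppose that the known columns of $N$ in row type, or of $C$ in hook type, are not slack. Take a minimal nonempty set $J$ of them which has nonzero entries in at most $|J|$ rows. No column is zero, so by minimality there are exactly $|J|$ such rows and Hall's marriage condition holds. The column minor on $J$ is then nonzero, and its spread lies in $U$, contrary to (b). The same argument applies to the rows of $B$.

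Suppose next, in hook type, that $U$ contains $E$ and that there are $\beta-1$ known rows of $B$ and $\alpha-1$ known columns of $C$. Slackness allows no more. By Laplace expansion, the minor that they form with $E$ is $\pm\lambda E\nu$, where $\lambda$ and $\nu$ are the vectors of signed maximal minors of the known columns and of the known rows. These vectors are nonzero by Hall's theorem, so this minor also contradicts (b).

\smallskip
(c)$\Rightarrow$(a). Give the elements of $U$ algebraically independent values in $\Omega$. It suffices to extend them to an admissible point over $\Omega$. We may choose the missing ordinary entries and the scalars $s_T$ of \eqref{eq:tree}. We use two observations.

(i) \emph{Let $J$ be a slack set of known columns. Then $J$ is linearly independent, and it is killed by a row vector without zero coordinates which is defined over the field generated over $K$ by its entries.} Indeed, by Hall's theorem the columns remain linearly independent after any one row is deleted. Thus each row is a combination of the others, and the left kernel lies in no coordinate hyperplane.

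(ii) \emph{Let $\lambda$ be a row vector without zero coordinates. Any column that is not known can be completed so that $\lambda$ kills it. For a first column that is split into fragments, we assume here that $\lambda$ is defined over $K(U\setminus F')$.} If an ordinary entry is missing, we solve for it. If the column is split, consider the sums $\sigma_T=\sum_v\lambda_v\mu_v$, taken over the terminals of each tree $T$ that gives a fragment. They are nonzero, since the $\mu_v$ are distinct monomials in the edges of $F'$. There are at least two of them, so there are nonzero $s_T$ with $\sum_Ts_T\sigma_T=0$.

In row type, apply (i) to the known columns of $N$ to obtain $\lambda$. For each tree $T$ of $F$ that gives a row of $N$, let $s_T$ be the coordinate of $\lambda$ in that row. Complete the other columns by (ii). Then $M(y)$ satisfies the kernel condition.

In hook type, let $V$ be the right kernel of the known rows of $B$, and let $W$ be the left kernel of the known columns of $C$. Let $K_0$ be the field generated over $K$ by the entries of these rows and columns. We find $\lambda\in W$ and $\nu\in V$ without zero coordinates, defined over $K_0(U\cap E)$, such that $\lambda E\nu=0$.

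If an entry of $E$ is missing, take $\lambda$ and $\nu$ from (i) and its transpose, and solve for that entry. Otherwise freeness gives $\dim V\ge2$ or $\dim W\ge2$, say the former. Take $\lambda$ from (i). The entries of $\lambda E$ are algebraically independent over $K_0$. Hence $\{\nu\in V:\lambda E\nu=0\}$ is a hyperplane of $V$ that is not defined over $K_0$. It differs from each hyperplane of $V$ cut out by a coordinate, so it contains a suitable $\nu$.

Now complete the other columns of $C$ by (ii), and the other rows of $B$ by its transpose. The hypothesis of (ii) holds because fragments are never known.
\end{proof}

\subsection{Gluing the blocks}

Call a local relation \textbf{minimal} if its spread is inclusion-minimal among the spreads of members of $\cG_k$.

\begin{lemma}\label{lem:nonzero}
The merge of a chain of minimal relations is nonzero.
\end{lemma}

\begin{proof}
Let $f=tg+r\in\cG_k$ be minimal, where $t$ is a link and $g\ne0$. Its root $-r/g$ is a nonconstant rational function. Otherwise $f=(t-\kappa)g$ with $\kappa\in K$, and $g$ vanishes on $Z_k$ by Lemma~\ref{lem:assemble}(c). Proposition~\ref{prop:block} then gives a local relation with spread inside $\spr(g)$, contradicting minimality.

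We show by induction that $g_k\ne0$, and that if $t_k$ occurs in $f_k$, then it occurs in $g_k$ with a nonconstant root. This holds for the first member of the chain. Suppose that $g_k=t_kg+r$ with $\tau=-r/g$ nonconstant. Then
\[g_{k+1}=-g\cdot f_{k+1}|_{t_k=\tau}.\]
Since $\tau$ involves only variables outside $\cE_{k+1}$, substituting it for $t_k$ is an embedding of rational function fields over $K$. It sends nonzero elements to nonzero elements and nonconstant ones to nonconstant ones. This proves the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A merge lies in the ideal generated by its two inputs, and the merge of a closed chain involves no link. So $\cG_w\subset I_w$, by Lemma~\ref{lem:assemble}(a) and Proposition~\ref{prop:block}. In particular, an independent set contains the spread of no member of $\cG_w$. We prove that a set containing no such spread is free, and that a free set is independent. The theorem then follows from Theorem~\ref{thm:HL}(a).

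Suppose that $U$ contains no such spread. Then $U$ is disjoint from $\dom(w)$. Call a chain \emph{good} if its members are minimal and all the matrix entries in them lie in $U$. By Lemma~\ref{lem:nonzero}, no good chain is closed. Assign $t_k$ to $\cE_{k+1}$ if some good chain ends in $\cG_k$, and to $\cE_k$ otherwise.

If some $U_k$ is not free, then by Proposition~\ref{prop:block} it contains the spread of a minimal $f_k\in\cG_k$. If $f_k$ does not involve $t_{k-1}$, it is a good chain by itself. If it does, then $t_{k-1}\in U_k$, so a good chain ends in $\cG_{k-1}$. That chain is not closed, so we can append $f_k$ to it. In either case a good chain ends in $f_k$. It is not closed, so $t_k\in\spr(f_k)\subset U_k$. But our rule assigns $t_k$ to $\cE_{k+1}$. This contradiction shows that $U$ is free.

Now let $U$ be free, with a suitable assignment of the links. By Proposition~\ref{prop:block}, each $U_k$ extends to a transcendence basis $W_k\subset\cE_k$ of $K(Z_k)$. Links join only consecutive blocks. We can therefore process the blocks in an order in which, for each link, the block to which it is assigned comes after the other block containing it. In this order we construct embeddings $K(Z_k)\to\Omega$ over $K$.

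When we reach $\cE_k$, the links assigned to it already have values. Give the other elements of $W_k$ new indeterminates as values. If $t_{k-1}$ is assigned to $\cE_k$, its value is transcendental over $K$ by Lemma~\ref{lem:assemble}(c), and it is algebraic over the indeterminates used for blocks of index less than $k$. The same holds for $t_k$ and the blocks of index greater than $k$. So the values of $W_k$ are algebraically independent, and they extend to an embedding $K(Z_k)\to\Omega$.

These embeddings are generic points of the $Z_k$, so they are admissible over $\Omega$. They agree on the links. Put zeros in $\dom(w)$ and new indeterminates in the cells that are still empty. By Lemma~\ref{lem:assemble}(b), applied over $\Omega$, the resulting matrix is a point of $X_w$. Its entries in $U$ are distinct indeterminates, so $U$ is independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
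The implication (1)$\Rightarrow$(2) is immediate, and (2)$\Rightarrow$(3) is Theorem~\ref{thm:HL}(b). Theorem~\ref{thm:HL}(c) and Proposition~\ref{prop:curves} give (3)$\Rightarrow$(4). Proposition~\ref{prop:thin} is (4)$\Rightarrow$(5), and Theorem~\ref{thm:main} gives (5)$\Rightarrow$(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
One direction is \cite[Theorem 1.8]{HL}. For the other, every member of $\cR_w$ has degree at most one in each row and each column of $A$. Indeed, this is true of minors, and it is preserved by merging two relations that share only the row and column of the eliminated variable. By symmetry, it suffices to show that $\Sch_w$ is zero-one whenever $I_w$ has a universal Gr\"obner basis of degree at most one in each row.

This property passes from $w$ to its patterns $v$. The ideal $I_v$ is obtained from $I_w$ by specializing variables to $0$ and $1$, and a squarefree-supported universal Gr\"obner basis remains one under such specializations \cite[Lemma 3.3 and Example 2.16]{HL}.

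By \cite{FMS21}, $\Sch_w$ is zero-one if and only if $w$ avoids $12543$, $13254$, $21543$, $125364$, $125634$, $215364$, $215634$, $315264$, and
\[13524,\quad13542,\quad315624,\quad315642.\]
The first eight patterns lie in $\cQ$ and are excluded by Theorem~\ref{thm:class}. Let $v$ be one of the last four. Project $X_v$ to columns $1,\dots,4$, using rows $1,2,3$ in the first two cases and rows $2,3,4$ in the others. The image is always the variety of $3\times4$ matrices in Example~\ref{ex:13524}. It is contained in that variety by \eqref{eq:fulton}, and padding with zeros gives the reverse inclusion.

For $13524$ there is one block, of row type. A proper subset of the spread of the polynomial $g$ in that example leaves at most two known columns, each with three nonzero entries, so it is free. The relations among the variables of $\spr(g)$ therefore form a principal ideal whose generator involves all of them. This generator is $g$, since $g$ is squarefree-supported. Using an elimination order, we see that every universal Gr\"obner basis for $I_v$ contains a nonzero multiple of $g$, with rows renumbered. It thus has an element of degree at least two in one row, and $w$ must avoid $v$.
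\end{proof}

\end{document}
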